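# Automatic functoriality of factorizations in pro-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea and Schlank stated that a functorial factorization in a finitely complete category $\mathcal C$ induces one in $\operatorname{Pro}(\mathcal C)$. We prove that if $\mathcal C$ is also cocomplete and has a faithful functor to sets, then *every* weak factorization system on $\mathcal C$, functorial or not, induces a functorial one on $\operatorname{Pro}(\mathcal C)$. The result also covers systems that are not induced from $\mathcal C$. Some size hypothesis is unavoidable: we give a proper model category with functorial factorizations whose pro-category has none, so the earlier statement is false in full generality.

## 1. Introduction

Let $\mathcal C$ have finite limits and let $M$ be a class of maps in $\mathcal C$. A natural transformation $X\to Y$ indexed by a cofinite directed poset is a *special $M$-map* if every matching map
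$$X_t\longrightarrow Y_t\times_{\lim_{s<t}Y_s}\lim_{s<t}X_s$$
lies in $M$. Write $\operatorname{Lw}(M)$ and $\operatorname{Sp}(M)$ for the classes of pro-maps isomorphic to levelwise and to special $M$-maps, respectively. Write $\operatorname{Ret}$ for closure under retracts. An *$(N,M)$-factorization* is a factorization into a map in $N$ followed by a map in $M$.

### Previous results

Edwards and Hastings [EH] and Isaksen [I2] constructed the strict model structure on $\operatorname{Pro}(\mathcal C)$ without functorial factorizations; see [I2, Remark 4.10]. Chorny [Ch] gave another non-functorial construction of the factorizations, both for this structure and for Isaksen's model structure for étale homotopy theory [I1]. For small $\mathcal C$ the ordinary small object argument gives functoriality, so the problem concerns large $\mathcal C$. In a related setting, Chorny and Rosický [CR] obtain functoriality on each small subcategory separately.

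The strongest previous statement that I know is the following.

> **[BS, Theorem 1.3].** Suppose $\mathcal C$ has finite limits and a functorial $(N,M)$-factorization. Then $\operatorname{Pro}(\mathcal C)$ has a functorial $(\operatorname{Lw}N,\operatorname{Sp}M)$-factorization. If also $N\perp M$, then $(\operatorname{Lw}N,\operatorname{Ret}\operatorname{Sp}M)$ is a functorial weak factorization system.

The functor constructed in its proof is not well defined on morphisms, even for $\mathcal C=\mathbf{Set}$ (Remark 5.1). We do not use this theorem.

### New results

A category is *concretizable* if it has a faithful functor to $\mathbf{Set}$. We also use a weak form of cocompleteness:

**(S)** Every small diagram has a set of cocones such that each cocone factors through one of them.

Every cocomplete category satisfies (S). Both conditions hold for small categories, for locally presentable categories and their opposites, and for topological spaces.

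**Theorem A.** *Let $\mathcal C$ be finitely complete and concretizable, and satisfy* (S). *Let $N,M$ be classes of maps in $\mathcal C$.*

1. *Every weak factorization system on $\operatorname{Pro}(\mathcal C)$ with right class $\operatorname{Ret}\operatorname{Sp}(M)$ is functorial.*
2. *If $N\perp M$ and every map of $\mathcal C$ has an $(N,M)$-factorization, then $(\operatorname{Lw}N,\operatorname{Ret}\operatorname{Sp}M)$ is a functorial weak factorization system.*
3. *If $\mathcal C$ has a functorial $(N,M)$-factorization, then $\operatorname{Pro}(\mathcal C)$ has a functorial $(\operatorname{Lw}N,\operatorname{Sp}M)$-factorization.*

Part (2) removes the functoriality hypothesis from the second assertion of [BS]. Part (1) assumes no factorization in $\mathcal C$ at all. Part (3) establishes the first assertion of [BS] for these categories.

Our model categories are complete and cocomplete, but need not have functorial factorizations.

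**Corollary.** *The following have functorial factorizations:*

- *the strict model structure on $\operatorname{Pro}(\mathcal C)$, whenever it exists and $\mathcal C$ is a concretizable model category;*
- *Isaksen's model structure on pro-simplicial sets* [I1];
- *the projective model structure on pro-simplicial sheaves* [BS2].

The last two structures are not among the strict model structures treated in [BS].

Following [BS], let $\widetilde{\operatorname{Pro}}(\mathcal C)$ be the category of diagrams $D:I\to\mathcal C$, where $I$ is a cofinite directed poset without maximal elements. A morphism $D'\to D$ is a strictly increasing map $\alpha:I\to I'$ together with a natural transformation $D'\alpha\to D$. No morphisms are identified.

**Theorem B.** *Let $\mathcal C$ be finitely complete and satisfy* (S). *The functor $\widetilde{\operatorname{Pro}}(\mathcal C)\to\operatorname{Pro}(\mathcal C)$ has a section up to natural isomorphism if and only if $\mathcal C$ is concretizable.*

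**Theorem C.** *There is a locally small proper model category $\mathcal C$ with functorial factorizations such that the strict model structure on $\operatorname{Pro}(\mathcal C)$ has no functorial factorization into a cofibration followed by a fibration.*

Thus concretizability cannot be omitted from any part of Theorem A, and both assertions of [BS, Theorem 1.3] fail as stated. I do not know whether (S), which is automatic for model categories, can be omitted from Theorem A.

Section 7 gives a model category for which the strict model structure does not exist. No such example was known in [BS, Remark 1.5].

## 2. Conventions and quoted facts

We work in Gödel–Bernays set theory with global choice. Fix a well-ordering of all sets in which each element has only a set of predecessors. Categories are locally small, and pro-objects have small index categories. In an index poset, $t\ge s$ gives an arrow $t\to s$. We regard $\mathcal C$ as a full subcategory of $\operatorname{Pro}(\mathcal C)$, and form lifting classes such as ${}^\perp M$ in $\operatorname{Pro}(\mathcal C)$.

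We use the following facts.

**(P1)** For $A\in\mathcal C$, $\operatorname{Hom}(X,A)=\operatorname{colim}_i\operatorname{Hom}(X_i,A)$. These functors jointly detect isomorphisms.

**(P2)** If $\mathcal C$ has finite limits, then $\operatorname{Pro}(\mathcal C)$ is complete and the inclusion of $\mathcal C$ preserves finite limits. For $A\in\mathcal C$, the functor $\operatorname{Hom}(-,A)$ takes cofiltered limits to colimits. See [AM, Appendix].

**(P3)** The canonical functor $\operatorname{Pro}(\mathcal C^{\to})\to\operatorname{Pro}(\mathcal C)^{\to}$ is an equivalence, where $\mathcal C^\to$ is the arrow category. This is due to Meyer; see [BS, Corollary 3.26].

**(P4)** If $\mathcal C$ has finite limits, then ${}^\perp\operatorname{Ret}\operatorname{Sp}(M)={}^\perp M$. If also $N\perp M$ and every map of $\mathcal C$ has an $(N,M)$-factorization, then $(\operatorname{Lw}N,\operatorname{Ret}\operatorname{Sp}M)$ is a weak factorization system. This is [BS, Proposition 1.2], following [I2], and is independent of [BS, Theorem 1.3].

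**(F)** A finitely complete category in which each object has only a set of regular subobjects is concretizable (Freyd [F]).

## 3. Natural solution sets

A full subcategory $\mathcal M\subseteq\mathcal K$ is *cone-reflective* if each $B\in\mathcal K$ has a set of maps to objects of $\mathcal M$ such that every map from $B$ to an object of $\mathcal M$ factors through one of them.

**Definition.** A *natural solution set* for $\mathcal M$ consists of:

- a functor $\Pi:\operatorname{Pro}(\mathcal K)^{op}\to\mathbf{Set}$, written $h\mapsto h^*$ on maps;
- for each $X$ and $c\in\Pi X$, a map $t_c:X\to T_c$ with $T_c\in\mathcal M$;
- for each $h:X'\to X$ and $c\in\Pi X$, a map $T_{c,h}:T_{h^*c}\to T_c$.

We require
$$T_{c,h}\,t_{h^*c}=t_c\,h,\qquad T_{c,1}=1,\qquad T_{c,hk}=T_{c,h}\,T_{h^*c,k}.\tag{1}$$
We also require that every map from $X$ to an object of $\mathcal M$ factor through some $t_c$.

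**Theorem 3.1.** *If $\mathcal K$ is concretizable and satisfies* (S), *then every cone-reflective $\mathcal M\subseteq\mathcal K$ has a natural solution set.*

Taking all maps $X\to A$ with $A\in\mathcal M$ would satisfy (1), but these maps may form a proper class. We shrink their codomains compatibly with all precompositions, and then show that only a set of different outcomes remains.

Fix a faithful functor $U:\mathcal K\to\mathbf{Set}$. For $b:B\to A$ and $b':B'\to A$, put
$$\tau(b,b')=\{(x,x')\in UB\times UB' : Ub(x)=Ub'(x')\}.$$
This is the invariant behind Isbell's necessary condition for concretizability; see [F]. For $g:Z\to B$ and $g':Z\to B'$ in $\mathcal K$, we have $bg=b'g'$ exactly when the image of $(Ug,Ug')$ lies in $\tau(b,b')$. Together with (P1), this gives:

$(\ast)$ *For maps $g,g'$ from any pro-object $Z$, whether $bg=b'g'$ depends only on $g$, $g'$ and $\tau(b,b')$.*

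Let $(a_k:B_k\to A)$ be a family of maps. Call a factorization $a_k=es_k$ through a single map $e:E\to A$ *tight* if
$$a_kg=a_lg'\quad\Longrightarrow\quad s_kg=s_lg'$$
for all $k,l$, possibly equal, and all $g:Z\to B_k$ and $g':Z\to B_l$ in $\mathcal K$. By (P1), the implication then holds for pro-objects $Z$ too.

**Lemma 3.2.** *For every set of objects $\mathcal S$ and cardinal $\kappa$ there is a set $H(\mathcal S,\kappa)$ of objects of $\mathcal M$ with the following property. Every family of at most $\kappa$ maps with domains in $\mathcal S$ and a common codomain in $\mathcal M$ has a tight factorization through an object of $H(\mathcal S,\kappa)$.*

*Proof.* Up to reindexing there is only a set of possible families of domains $(B_k)$, so fix one. For each $k,l$, choose a set of spans $(g,g')$ from objects of $\mathcal K$ to $B_k,B_l$ that realizes every possible image of $(Ug,Ug')$ in $UB_k\times UB_l$.

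Given $(a_k)$, take the chosen spans that satisfy $a_kg=a_lg'$. Together with the $B_k$ they form a small diagram $D$, on which $(a_k)$ defines a cocone. Only a set of diagrams $D$ arises in this way. By (S) and cone-reflectivity, each has a set of cocones with vertices in $\mathcal M$ through which all its cocones with vertices in $\mathcal M$ factor. Let $H$ consist of these vertices.

We obtain $a_k=es_k$, where $(s_k)$ is a cocone on $D$ with vertex in $H$. Whether a span commutes with a cospan depends only on the image of the span. Hence this factorization is tight. ∎

*Proof of Theorem 3.1.* For each $A\in\mathcal M$, well-order the maps of $\mathcal K$ with codomain $A$, first by their domains and then by the global well-ordering. Each map has a set of predecessors. For a pro-map $u:X\to A$, let $\mu(u)$ be the least map of $\mathcal K$ into $A$ through which $u$ factors.

**Step 1. A well-founded order with lower sets bounded independently of $A$.**

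For $b:B\to A$, write $b'\lhd b$ if $b'<b$ and $b'=\mu(bh)$ for some pro-map $h$ into $B$. Let $\preceq$ be the reflexive transitive closure of $\lhd$, and put $W(b)=\{b':b'\preceq b\}$. Since $u$ factors through $\mu(u)$, we have
$$\mu(uh)\preceq\mu(u)\qquad\text{for all }h:X'\to X.\tag{2}$$

A map $b'\lhd b$ is determined by its domain and by $\tau(b,b')$. Indeed, suppose $b',b''\lhd b$ have the same such data. Write $b'=\mu(bh)$ and $bh=b'g$. By $(\ast)$, $bh=b''g$, so $b'\le b''$. By symmetry, $b'=b''$.

Choose an infinite cardinal $\kappa_B$ at least the number of triples $(B',B'',\tau)$ with $B',B''\le B$ and $\tau\subseteq UB'\times UB''$. Every member of $W(b)$ has domain $\le B$, and hence at most $\kappa_B$ predecessors under $\lhd$. Therefore
$$|W(b)|\le\kappa_B.\tag{3}$$

**Step 2. Compatible factorizations.**

By recursion on $b:B\to A$ we define $e_b:E_b\to A$ with $E_b\in\mathcal M$. Consider the family consisting of $b$ and all $e_{b'}$ with $b'\prec b$. By Lemma 3.2, we can choose a tight factorization
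$$b=e_b\,i_b,\qquad e_{b'}=e_b\,j_{b,b'}\quad(b'\prec b)$$
with $E_b\in\mathcal M$ least possible. Put $j_{b,b}=1$. For $b''\prec b'\prec b$, tightness applied to $e_{b'}j_{b',b''}=e_{b''}$ gives
$$j_{b,b'}\,j_{b',b''}=j_{b,b''}.\tag{4}$$

Given $u:X\to A$, write $b=\mu(u)$ and $u=bv$. Using (2), define
$$T_u=E_b,\qquad t_u=i_bv,\qquad T_{u,h}=j_{\mu(u),\mu(uh)}.$$
Tightness shows that $t_u$ is independent of $v$. Also $u=e_bt_u$.

These data satisfy (1), with $h^*u=uh$. The last two equations follow from (4) and $j_{b,b}=1$. For the first, let $b'=\mu(uh)$. If $b'=b$, then $t_{uh}=i_bvh=t_uh$. If $b'\prec b$, apply tightness to $e_{b'}t_{uh}=b(vh)$ to get $j_{b,b'}t_{uh}=i_bvh=t_uh$.

**Step 3. The objects $E_{b'}$, for $b'\in W(b)$, lie in a set depending only on $B$.**

For $\xi<\kappa_B^+$, recursively let $\mathcal S_\xi$ be the set of objects that are less than or equal to some member of
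$$H\Bigl(\{B':B'\le B\}\cup\bigcup_{\eta<\xi}\mathcal S_\eta,\ \kappa_B\Bigr).$$
These sets depend only on $B$. Enumerate $W(b)$ increasingly as $(b_\xi)_{\xi<\lambda}$. By (3), $\lambda<\kappa_B^+$.

The family used to define $E_{b_\xi}$ has at most $\kappa_B$ members. Its domains are one object $\le B$ and some of the $E_{b_\eta}$ with $\eta<\xi$. Induction on $\xi$ and the minimality of $E_{b_\xi}$ therefore give $E_{b_\xi}\in\mathcal S_\xi$.

**Step 4. Passing to a set.**

For $u:X\to A$ and $u':X\to A'$ with $A,A'\in\mathcal M$, write $u\sim u'$ if
$$T_{uh}=T_{u'h},\qquad t_{uh}=t_{u'h},\qquad T_{uh,k}=T_{u'h,k}$$
for all $X''\xrightarrow{k}X'\xrightarrow{h}X$. This equivalence relation is preserved by precomposition. We show that, for fixed $X$, it has only a set of classes.

Given $u$, write $b=\mu(u):B\to A$, choose $v$ with $u=bv$, and enumerate $W(b)$ as in Step 3. The *code* of $u$ consists of the following, where maps include their domains and codomains:

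- the map $v:X\to B$ and the ordinal $\lambda$;
- the maps $i_{b_\xi}$ and the relations $\tau(b,b_\xi)$, indexed by $\xi<\lambda$;
- the set of pairs $(\eta,\xi)$ with $b_\eta\preceq b_\xi$, and the maps $j_{b_\xi,b_\eta}$ indexed by these pairs.

Since $u$ factors through some $X_i$, we have $B\le X_i$ for some $i$. By Step 3 and local smallness, the codes therefore range over a set depending only on $X$.

Let $h:X'\to X$. By (2), $\mu(uh)=b_\xi$, where $\xi$ is least such that $b(vh)=b_\xi w$ for some $w$. By $(\ast)$, the code and $h$ determine this $\xi$ and the possible maps $w$. They therefore determine $T_{uh}$ and $t_{uh}=i_{b_\xi}w$. Applying this to both $h$ and $hk$ determines $T_{uh,k}$. Thus maps with equal codes are equivalent.

Let $\Pi X$ be the set of equivalence classes, each represented by its least member. The data of Step 2 descend to $\Pi$ and satisfy (1). Every $u$ factors through $t_u$. ∎

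## 4. Proof of Theorem A(1), A(2) and the Corollary

Let $\mathcal C$ be as in Theorem A.

**Lemma 4.1.** *The category $\mathcal C^\to$ is finitely complete and concretizable, and satisfies* (S).

*Proof.* Limits are pointwise, and $(X\to Y)\mapsto UX\sqcup UY$ is faithful.

Consider a cocone from a small diagram $D_0\to D_1$ of arrows to an arrow $A_0\to A_1$. Factor $D_0\to A_0$ through a cocone $D_0\to P$ from the set supplied by (S). Then $A_1$ is the vertex of a cocone on the small diagram $P\leftarrow D_0\to D_1$. Apply (S) again to factor this cocone through one with vertex $Q$. The original cocone factors through $P\to Q$, and these choices range over a set. ∎

The next proof is the dual of Chorny's generalized small object argument [Ch]. Theorem 3.1 supplies the functorial input that it requires.

**Proposition 4.2.** *If $M$ spans a cone-reflective subcategory of $\mathcal C^\to$, then $\operatorname{Pro}(\mathcal C)$ has a functorial $({}^\perp M,({}^\perp M)^\perp)$-factorization.*

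*Proof.* By Lemma 4.1 and Theorem 3.1, $M$ has a natural solution set. By (P3), we may regard it as defined on $\operatorname{Pro}(\mathcal C)^\to$. For a pro-map $f$, form the product
$$Gf=\prod_{c\in\Pi f}T_c$$
in $\operatorname{Pro}(\mathcal C)^\to$. A square $h:f'\to f$ induces $Gf'\to Gf$, with $c$-component $T_{c,h}\operatorname{pr}_{h^*c}$. By (1), $G$ is a functor and the $t_c$ define a natural square $f\to Gf$. Every square $f\to m$ with $m\in M$ factors through it. Being a product of maps in $M$, the map $Gf$ lies in $({}^\perp M)^\perp$.

For $f:X\to Y$, put $Z_0=Y$ and $f_0=f$. Given $f_n:X\to Z_n$, define
$$Z_{n+1}=Z_n\times_{\operatorname{cod}Gf_n}\operatorname{dom}Gf_n,$$
and let $f_{n+1}:X\to Z_{n+1}$ be the induced map. With $Z_\infty=\lim_n Z_n$ we obtain a functorial factorization
$$X\xrightarrow{\,l\,}Z_\infty\xrightarrow{\,r\,}Y.$$
Right lifting classes are closed under pullbacks and limits of towers, so $r\in({}^\perp M)^\perp$.

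Consider a square from $l$ to a map $m:A\to B$ in $M$. By (P2), its component $Z_\infty\to B$ factors through some $Z_n$. This gives a square $f_n\to m$, which factors through $Gf_n$. The composite
$$Z_\infty\to Z_{n+1}\to\operatorname{dom}Gf_n\to A$$
is a lift in the original square. Hence $l\in{}^\perp M$. ∎

*Proof of Theorem A(1).* Let $(L,R)$ be the system, and let $M'$ be the class of maps of $\mathcal C$ that lie in $R$. Then $M\subseteq M'\subseteq R$. By (P4), $L={}^\perp M'$, and so $R=({}^\perp M')^\perp$. By Proposition 4.2, it suffices to prove that $M'$ is cone-reflective.

Factor a map $f$ of $\mathcal C$ as $rl$ with $l\in L$ and $r\in R$. Exhibit $r$ as a retract of a special $M$-map $r'=(r'_t)_{t\in I}$. The restriction of $r'$ to $\{s:s\le t\}$ is special and is isomorphic to the constant map $r'_t$. Hence $r'_t\in M'$.

By lifting, any square $f\to m$ with $m\in M'$ factors through $(l,1):f\to r$. It therefore factors through $f\to r\to r'$. By (P1) and (P3), it factors through one of the squares $f\to r'_t$. These form the required set. ∎

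Part (2) follows from part (1) and (P4).

*Proof of the Corollary.* By definition, the strict trivial cofibrations and strict cofibrations are the pro-maps with the left lifting property against the fibrations and the trivial fibrations of $\mathcal C$, respectively. The first case follows from (P4) and part (2).

In Isaksen's structure the cofibrations are the strict ones. The fibrations are $\operatorname{Ret}\operatorname{Sp}(M)$, where $M$ consists of the maps that are co-$n$-fibrations for some $n$ [I1, Definition 6.5 and Proposition 6.6]. In the projective structure, the fibrations and trivial fibrations are $\operatorname{Ret}\operatorname{Sp}(M)$ for $M$ the local fibrations and the local trivial fibrations, respectively [BS2, §4]. Part (1) applies in each case. ∎

## 5. Proof of Theorem B and Theorem A(3)

*Proof of Theorem B, sufficiency.* Suppose $\mathcal C$ is concretizable, and take a natural solution set for $\mathcal M=\mathcal C$.

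Call a subobject *admissible* if it is represented by a finite composite of regular monomorphisms. Admissible subobjects are closed under pullback and finite intersection. The equalizer of $f,g:P\to A$ is determined by the subset of $UP$ on which $Uf=Ug$. Thus each object has a set of regular subobjects, and hence a set of admissible ones.

For a finite set $F\subseteq\Pi X$, put $P_F=\prod_{c\in F}T_c$. Let $L_X$ be the set of pairs $(F,E)$, where $E$ is an admissible subobject of $P_F$ through which $(t_c):X\to P_F$ factors. Order it by
$$(F,E)\le(F',E')\iff F\subseteq F'\ \text{ and }\ E'\subseteq\operatorname{pr}^{-1}E.$$
This poset has finite joins, obtained by taking the union of the finite sets and intersecting the inverse images of the subobjects. Choose a representative for each subobject. We get a diagram $D_X(F,E)=E$ and a pro-map $X\to D_X$.

For $A\in\mathcal C$, the induced function
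$$\operatorname{colim}_{(F,E)}\operatorname{Hom}(E,A)\longrightarrow\operatorname{Hom}(X,A)$$
is surjective by the solution set property. It is also injective: if two maps $E\to A$ agree on $X$, their equalizer gives an element of $L_X$ above $(F,E)$. By (P1), $X\cong D_X$.

For $h:X'\to X$, let $\pi_h:P_{h^*F}\to P_F$ have $c$-component $T_{c,h}\operatorname{pr}_{h^*c}$, where $h^*F$ is the image of $F$. Define
$$h^*(F,E)=(h^*F,\ \pi_h^{-1}E)\in L_{X'}.$$
The maps $\pi_h$ commute with projections, so $h^*:L_X\to L_{X'}$ preserves finite joins. They restrict to a natural transformation $D_{X'}h^*\to D_X$. By (1), this transformation represents $h$, and the construction strictly preserves identities and composition.

It remains to arrange cofiniteness and strict monotonicity. Let $I_X$ consist of the pairs $(S,n)$ with $S\subseteq L_X$ finite and $n\in\mathbb N$, ordered by
$$(S,n)<(S',n')\iff S\subseteq S'\ \text{ and }\ n<n'.$$
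This poset is cofinite and directed, and has no maximal element. The monotone surjection $(S,n)\mapsto\bigvee S$ onto $L_X$ is cofinal. The maps $(S,n)\mapsto(h^*S,n)$ are strictly increasing and functorial in $h$, and $\bigvee h^*S=h^*\bigvee S$. Therefore
$$\Sigma X(S,n)=D_X\bigl(\textstyle\bigvee S\bigr)$$
defines the required section $\Sigma$.

*Necessity.* A section gives a natural solution set for $\mathcal M=\mathcal C$, with $\Pi X$ the index set of the chosen diagram. For each $A\in\mathcal C$ choose $c_A\in\Pi A$ such that $1_A$ factors through $t_{c_A}$. By (1), every $u:X\to A$ factors through $t_{u^*c_A}$.

Let $u:B\to A$ and $v:B\to A'$ be maps of $\mathcal C$ with $u^*c_A=v^*c_{A'}$. We claim that they have the same kernel pair.

Let $W_n=B\times_A\dots\times_AB$, with factors numbered $0,\dots,n$. These form a tower $W$ with coordinate maps $p_n:W\to B$. The element
$$d=(vp_n)^*c_{A'}=(up_n)^*c_A=(up_0)^*c_A$$
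is independent of $n$. Hence every $vp_n$ factors through $t_d$, which in turn factors through some $W_k$. In particular, for some $m>k$, the map $vp_{k+1}:W_m\to A'$ factors through $W_m\to W_k$.

Suppose $x,y:Z\to B$ satisfy $ux=uy$. Evaluate this map on $(x,\dots,x)$ and on $(x,\dots,x,y,\dots,y)$, where the first $y$ is in position $k+1$. We obtain $vx=vy$. Symmetry proves the claim.

Thus the maps out of any given object have only a set of kernel pairs. By (S) for the discrete diagram $\{B,B\}$, there is a set of pairs $r,s:B\to B'$ such that every parallel pair out of $B$ has the form $(ur,us)$. Its equalizer is the pullback of the kernel pair of $u$ along $(r,s)$. Hence $B$ has only a set of regular subobjects, and (F) applies. ∎

*Proof of Theorem A(3).* We use the Reedy construction of [BS, §5], but only on $\widetilde{\operatorname{Pro}}(\mathcal C^\to)$. For an object $f:X\to Y$ indexed by $I$, define $Z_i$ recursively by applying the given functorial factorization to
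$$X_i\longrightarrow P_i:=Y_i\times_{\lim_{j<i}Y_j}\lim_{j<i}Z_j.$$
The transition maps are the composites $Z_i\to P_i\to Z_j$. Then $X\to Z$ is levelwise in $N$, and $Z\to Y$ is a special $M$-map.

For a morphism $f'\to f$ with index map $\alpha$, define $\chi_i:Z'_{\alpha i}\to Z_i$ recursively. Since $j<i$ implies $\alpha j<\alpha i$, the given morphism and the earlier $\chi_j$ induce a square from $X'_{\alpha i}\to P'_{\alpha i}$ to $X_i\to P_i$. Apply the functorial factorization to this square to obtain $\chi_i$. Compatibility with $P'_{\alpha i}\to P_i$ makes $\chi$ natural. Induction on $i$ shows that the construction preserves identities and composites.

Precompose this functor with the section for $\mathcal C^\to$ given by Lemma 4.1 and Theorem B. By (P3), we have functorially factored a map naturally isomorphic to any given pro-map. Composing with the natural isomorphisms on domain and codomain gives the result. ∎

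**Remark 5.1.** The proof in [BS] instead asserts, through its Lemma 5.8, that the pro-map $\chi$ depends only on the pro-map represented by $f'\to f$. This is false.

In $\mathbf{Set}$, use the graph factorization $X\to X\times Y\to Y$. Apply it to the constant tower of maps $E\to *$, where $|E|\ge2$. Then $Z_n=E^{n+1}$, and the transition maps forget the newest coordinate. The index map $n\mapsto n+1$, with identity components, represents the identity of this tower. But it induces
$$\chi_n(x_0,\dots,x_{n+1})=(x_1,\dots,x_{n+1}),$$
which is not the identity of the pro-object $Z$. The section in Theorem B avoids this problem by choosing representatives compatibly with composition.

## 6. Proof of Theorem C

Let $\mathcal A$ be the category of functors $\mathrm{Ord}\to\mathbf{Ab}$, covariant for the usual order, that are constant beyond some ordinal. Objects and morphisms are determined by restrictions to initial segments, so they can be coded by sets, and $\mathcal A$ is locally small. Any small diagram in $\mathcal A$ is constant beyond a single ordinal. Hence $\mathcal A$ is abelian, complete and cocomplete, with pointwise limits and colimits.

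Let $A_\alpha\in\mathcal A$ be $0$ below $\alpha$ and constantly $\mathbb Z$ from $\alpha$ onward. The $A_\alpha$ form a strictly decreasing chain of subobjects of $A_0$, indexed by all ordinals.

Let $\mathcal C=\operatorname{Ch}(\mathcal A)$ be the category of unbounded complexes. It has a proper model structure with functorial factorizations, in which the weak equivalences are the chain homotopy equivalences and the fibrations are the degreewise split epimorphisms. This is [CH, Theorem 2.2(A)] for the trivial projective class. The strict model structure on $\operatorname{Pro}(\mathcal C)$ exists because $\mathcal C$ is proper [I2, Theorem 4.15].

**Lemma 6.1.** *Every fibrant object $V$ of $\operatorname{Pro}(\mathcal C)$ is a retract of a pro-object whose transition maps are epimorphisms.*

*Proof.* Index $V$ by a cofinite directed poset. The Reedy construction factors $V\to0$ as a levelwise trivial cofibration $V\to Z$ followed by a special fibration $Z\to0$. By lifting, $V$ is a retract of $Z$. For $s\le t$, the map
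$$Z_t=\lim_{r\le t}Z_r\longrightarrow\lim_{r\le s}Z_r=Z_s$$
is a finite composite of pullbacks of matching maps, as one sees by adjoining one index at a time. It is therefore a fibration, and hence an epimorphism. ∎

Suppose $\operatorname{Pro}(\mathcal C)$ had a functorial factorization into a cofibration followed by a fibration. Applying it to the maps $X\to0$ gives a functor $T$ with fibrant values and natural cofibrations $\eta_X:X\to TX$. We do not assume that $T$ is additive.

Let $Y_\alpha$ be the complex $A_\alpha\xrightarrow{1}A_\alpha$ in degrees $1,0$. Put $Y=Y_0$, and let $q_\alpha:Y\to Q_\alpha=Y/Y_\alpha$ be the quotient map. Since $Q_\alpha$ is contractible, $Q_\alpha\to0$ is a trivial fibration. Hence $\eta_{Q_\alpha}$ has a retraction $r_\alpha$.

For $u:X\to Q_\alpha$, define
$$s_\alpha(u)=r_\alpha\circ\bigl(T(u)-T(0)\bigr):TX\to Q_\alpha,$$
where $0:X\to Q_\alpha$ is the zero map. Then
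$$s_\alpha(u)\,\eta_X=u,\qquad s_\alpha(uh)=s_\alpha(u)\,Th,\qquad s_\alpha(0)=0.\tag{5}$$

Each $s_\alpha(q_\alpha)$ factors through one of the projections of the pro-object $TY$. There is only a set of projections. We can therefore find a single projection $p:TY\to P$, ordinals $\alpha_0<\alpha_1<\cdots$, and maps $g_n:P\to Q_{\alpha_n}$ with $s_{\alpha_n}(q_{\alpha_n})=g_np$.

Let $X$ be the tower $(Y_{\alpha_n})_n$, and let $h:X\to Y$ be the inclusion. Then $q_{\alpha_n}h=0$ for all $n$. By (5),
$$g_n\,p\,Th=0,\qquad g_n\,p\,\eta_Y=q_{\alpha_n}\qquad\text{for all }n.\tag{6}$$

By Lemma 6.1, choose $TX\xrightarrow{\iota}Z\xrightarrow{\rho}TX$ with $\rho\iota=1$, where the transition maps of $Z$ are epimorphisms. Write
$$p\,(Th)\,\rho=w\pi_j$$
for a projection $\pi_j:Z\to Z_j$ and a map $w:Z_j\to P$. By (6), $g_nw\pi_j=0$. Since the transition maps are epimorphisms, $g_nw=0$ for every $n$.

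Naturality of $\eta$ gives
$$p\,\eta_Y\,h=p\,(Th)\,\eta_X=w\,(\pi_j\iota\eta_X).$$
By (P1), there is a single $k$ such that the restriction of $p\eta_Y$ to $Y_{\alpha_k}$ factors through $w$. Composing with $g_{k+1}$ and using (6), we find that $q_{\alpha_{k+1}}$ vanishes on $Y_{\alpha_k}$. Thus $Y_{\alpha_k}\subseteq Y_{\alpha_{k+1}}$, a contradiction. ∎

Taking $N$ to be the trivial cofibrations and $M$ the fibrations of this $\mathcal C$ contradicts both assertions of [BS, Theorem 1.3].

## 7. The strict model structure need not exist

The existence proviso in the Corollary is also necessary.

**Proposition 7.1.** *There is a left proper combinatorial model structure on $\mathbf{Ab}$ for which the strict model structure on $\operatorname{Pro}(\mathbf{Ab})$ does not exist.*

*Proof.* Start with the model structure whose weak equivalences are the isomorphisms. It is left proper and combinatorial. Its left Bousfield localization at $\mathbb Z\to\mathbb Z/2$ therefore exists and has the same two properties [Ba, Theorem 4.7]. Every map is a cofibration. The local objects are the groups killed by $2$, so the weak equivalences are the maps that become isomorphisms modulo $2$.

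The cokernel of a weak equivalence is $2$-divisible, and so has no nonzero map to $\mathbb Z$. Hence $0\to\mathbb Z$ is a fibration.

Suppose the strict structure exists, and let $X=(\cdots\xrightarrow{2}\mathbb Z\xrightarrow{2}\mathbb Z)$. The map $X\to X/2X$ is a levelwise trivial cofibration, and $X/2X\cong0$. By two-out-of-three, the cofibration $0\to X$ is trivial. Lifting it against $0\to\mathbb Z$ shows that every map $X\to\mathbb Z$ is zero. This is false for the projections. ∎
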